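\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{setspace}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{corollary}{\bf Corollary}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{example}{\bf Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Prize sharing along straight lines:\\ A short proof for loss averse tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We give a short proof of the results of Ryvkin and Wu (2024) on rank-order tournaments with loss averse agents: the optimal number of prizes rises with loss aversion, and effort rises with it when prizes are shared widely enough. The incentive created by $r$ equal prizes is a straight line in the degree of loss aversion. We compare these lines at the highest degree the model allows, where sharing the budget no longer dilutes incentives. The same comparison bounds the optimal number of prizes without the two unimodality assumptions used previously.
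\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

In this paper, we give a short proof of the main results of \cite{RW24} on prize allocation among \emph{loss averse} agents. A principal divides a fixed budget into prizes by rank. Output is effort plus noise, as in \cite{LR81}, and each agent compares the prize she wins with those she might have won, as in \cite{KR06,KR07}. The degree of loss aversion is a parameter $\theta\in[0,1]$.

Ryvkin and Wu obtain two results that hold for all noise distributions. First, loss aversion lowers effort if only ranks in the upper half are paid, and raises it if all ranks in the upper half are paid the same. Second, it is optimal to divide the budget equally among some number of winners, and this number rises with $\theta$. Their proof differentiates utility under a general prize schedule and reduces the resulting double sum by exchanging indices and summing by parts. It then eliminates the bottom prize, solves a linear program, and applies monotone comparative statics to the logarithm of the objective. They also bound the optimal number of winners, using two lemmas of \cite{DR20} that require the density and the failure rate of noise to be unimodal.

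Our proof has two steps. The first is to reduce the problem \emph{before} differentiating. The benefit of effort is linear in prizes, and every schedule is an average of schedules with $r$ equal prizes. Under such a schedule the agent simply wins or loses, and one application of the chain rule gives her marginal benefit,
\[
A_r(\theta)=B_r\left(\frac{1-\theta}{r}+\frac{2\theta}{n}\right).
\]
Here $n$ is the number of agents and $B_r$ is the rate at which effort raises the chance of winning.

The second step is to compare these straight lines at $\theta=1$. For $\theta<1$, the factor in parentheses falls with $r$. A schedule with more winners can therefore match one with fewer only by having a larger $B_r$. At $\theta=1$ the factor does not depend on $r$, so the schedule with more winners is strictly ahead there, and hence at all points in between. This is the comparative statics result. The bound on the number of winners comes with it, for every distribution of noise, and neither unimodality lemma is needed.

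\paragraph{Related literature} The model and the results being reproved are those of \cite{RW24}.\footnote{We refer to the arXiv version of November 2024. Propositions \ref{prop_effort}--\ref{prop_location} below contain their Propositions 1--3, respectively.} Earlier, \cite{FWZ21} found that loss aversion equalizes optimal prizes in nested Tullock contests, and \cite{M22} showed that it can make multiple prizes optimal when abilities are private.

The ingredients of our first step are known. \cite{DC06} and \cite{MR16} identify preferences of this kind with rank-dependent utility. Closest to us, \cite{RW26} study all-pay contests without noise. They write utility as a sum of prize differentials weighted by $(1-\theta)P+\theta P^2$, where $P$ is the probability of reaching a given rank or better, and use linearity to optimize over equal-prize schedules. Their identity would also shorten the double sum computation of \cite{RW24}. We use only its two-outcome case, which can be read off the definition of utility. Reductions to equal-prize schedules appear in \cite{GK14} and \cite{DR20}, and our weights $\alpha_r$ are the budget shares of \cite{DR25}.

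Our second step is an elementary instance of single crossing \citep{MS94}. \cite{RW24} themselves write $A_r(\theta)$ as a convex combination of its values at $\theta=0$ and $\theta=1$, and then argue from the unimodality of both in $r$. What we add is the direct comparison of two lines at $\theta=1$. This one comparison replaces their monotone comparative statics argument and their unimodality argument, and it removes the assumptions of the latter.

\bigskip

Sections \ref{sec:model} and \ref{sec:equilibrium} set out the model and compute the marginal benefit of effort. Section \ref{sec:effort} treats fixed prizes, Section \ref{sec:prizes} treats optimal prizes, and Section \ref{sec:conclusions} concludes. Complete proofs are in Appendix \ref{app_proofs}.

\section{The model}
\label{sec:model}

Each of $n\ge 2$ identical agents chooses an effort $x_i\ge 0$ and produces $x_i+\epsilon_i$. The shocks $\epsilon_i$ are independent, with common distribution $F$ and density $f$. Effort costs $c(x_i)$, where $c$ is differentiable, strictly increasing, and strictly convex on the relevant range $[0,c^{-1}(1)]$, with $c(0)=c'(0)=0$. The $r$-th highest output is paid $v_r$, and the principal picks the schedule ${\bf v}$ from
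\[
\mathcal{V}=\Big\{{\bf v}\in\mathbb{R}^n:\ v_1\ge\ldots\ge v_n\ge 0,\ \sum_{r=1}^n v_r=1\Big\}.
\]

Suppose an agent's effort gives her rank $r$ with probability $p_r$. Her expectations are choice-acclimating: she compares her prize with an independent draw from this same lottery. Gains have weight $\eta>0$ and losses have weight $\eta\lambda$, where $\lambda\ge 1$. Each pair of ranks $s<r$ thus enters once as a gain and once as a loss, both of size $v_s-v_r$ and probability $p_sp_r$. With $\theta:=\eta(\lambda-1)$, her utility is $W-c(x_i)$, where the benefit of effort is
\begin{align}
\label{benefit}
W=\sum_{r=1}^n p_rv_r-\theta\sum_{1\le s<r\le n}p_sp_r(v_s-v_r).
\end{align}
Following \cite{RW24}, we let $\theta\in[0,1]$. The words ``increasing'' and ``decreasing'' are meant weakly unless we say otherwise.

\section{The equilibrium}
\label{sec:equilibrium}

Consider an agent who exerts $x$ while all her rivals exert $x^*$. Let $P_r=p_1+\ldots+p_r$ be her probability of finishing in the top $r$. By symmetry, $P_r=\frac{r}{n}$ at $x=x^*$. Let $B_r$ be the derivative of $P_r$ in $x$ at this point. Since $P_n\equiv 1$, we have $B_n=0$. For $r<n$, the agent is in the top $r$ when $T_r-\epsilon_i<x-x^*$, where $T_r$ is the $r$-th highest of her rivals' shocks. Hence $B_r$ is the density of $T_r-\epsilon_i$ at zero:\footnote{Like \cite{RW24}, we assume that these derivatives exist and are finite. It suffices that $\int f(t)^2\dd t<\infty$. The density of $T_r-\epsilon_i$ is then a convolution of two square integrable functions and so is continuous.}
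\begin{align}
\label{B}
B_r=r\binom{n-1}{r}\int F(t)^{n-1-r}[1-F(t)]^{r-1}f(t)\dd F(t)>0.
\end{align}
The two main results use nothing about this integral except its sign.

Let $M({\bf v},\theta)$ be the derivative of $W$ in $x$ at $x=x^*$. It does not depend on $x^*$, because rank probabilities depend on $x-x^*$ alone. We keep the first order approach of \cite{RW24}: participation is not a constraint, and symmetric equilibrium effort is the solution of
\[
c'(x^*)=M({\bf v},\theta).
\]
As $c'$ is strictly increasing, comparing efforts is the same as comparing values of $M$.

For $r=1,\ldots,n$, let ${\bf v}^r=(\frac1r,\ldots,\frac1r,0,\ldots,0)$ be the schedule with $r$ equal prizes, and put
\begin{align}
\label{A}
A_r(\theta):=B_r\left(\frac{1-\theta}{r}+\frac{2\theta}{n}\right)=\left[1+\theta\left(\frac{2r}{n}-1\right)\right]\frac{B_r}{r}.
\end{align}
For ${\bf v}\in\mathcal{V}$, put $\alpha_r:=r(v_r-v_{r+1})\ge 0$, where $v_{n+1}=0$.

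\begin{lemma}
\label{lemma_average}
The weights $\alpha_r$ sum to one, ${\bf v}=\sum_{r=1}^n\alpha_r{\bf v}^r$, and
\begin{align}
\label{average}
M({\bf v},\theta)=\sum_{r=1}^n\alpha_rA_r(\theta).
\end{align}
\end{lemma}

Thus, every schedule provides an average of the incentives $A_1(\theta),\ldots,A_n(\theta)$, with weights that do not depend on $\theta$.

\section{How loss aversion changes effort}
\label{sec:effort}

For $r<n$, the slope of the line $A_r$ has the sign of $r-\frac n2$, while $A_n\equiv 0$. The effect of loss aversion is therefore clear whenever all the weight in (\ref{average}) lies on one side of $\frac n2$.

\begin{proposition}
\label{prop_effort}
Equilibrium effort is decreasing in $\theta$ if ${\bf v}$ has at most $\lfloor\frac n2\rfloor$ positive prizes, and increasing in $\theta$ if its $\lceil\frac n2\rceil$ highest prizes are equal. In both cases the change is strict unless $\alpha_r=0$ for all $r\notin\{\frac n2,n\}$.
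\end{proposition}

For intuition, note that under ${\bf v}^r$ the expected psychological loss is proportional to $P_r(1-P_r)$, which peaks at even odds. When fewer than half of the agents win, extra effort moves an agent toward even odds and adds to the loss. When more than half win, it moves her away from even odds.

\section{How loss aversion changes optimal prizes}
\label{sec:prizes}

A schedule is \emph{optimal} if it maximizes equilibrium effort, or equivalently $M(\cdot,\theta)$, over $\mathcal{V}$. Let
\[
\mathcal{R}(\theta):=\arg\max\{A_r(\theta):1\le r\le n-1\}.
\]
The following is the main result.

\begin{proposition}
\label{prop_optimal}
(i) The optimal schedules are exactly the schedules ${\bf v}^r$ with $r\in\mathcal{R}(\theta)$ and their convex combinations.

(ii) If $\theta<\theta'$, $r\in\mathcal{R}(\theta)$, and $r'\in\mathcal{R}(\theta')$, then $r\le r'$. That is, the optimal number of prizes is increasing in loss aversion, however ties are broken.
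\end{proposition}

To see why the case $\theta=1$ is informative, observe that the agent then values ${\bf v}^r$ at $\frac1rP_r^2$, as if she had to win twice to collect the prize. Her marginal benefit is $\frac2rP_rB_r$ with $P_r=\frac rn$. Adding winners shrinks the prize, but it raises the chance of the second win by just enough to compensate. Only $B_r$ matters.

Let $r^*(\theta):=\min\mathcal{R}(\theta)$. Further, let $\beta_r:=B_r-B_{r-1}$, with $B_0=0$, be the marginal effect of effort on $p_r$, and let $\hat r:=\max\{r:\beta_r>0\}$. The failure rate of noise is $h=\frac{f}{1-F}$.

\begin{proposition}
\label{prop_location}
(i) For every distribution of noise, $r^*(0)\le r^*(\theta)\le r^*(1)\le\hat r$, and $r^*(1)$ is the smallest maximizer of $B_r$.

(ii) If $h$ is decreasing on the support of $F$, then ${\bf v}^{n-1}$ is optimal for all $\theta$, and is the only optimal schedule for $\theta>0$.
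\end{proposition}

\cite{RW24} prove $r^*(0)\le r^*(\theta)\le\hat r$ under the assumption that both $f$ and $h$ are unimodal. Part (i) shows that neither is required. By Proposition \ref{prop_optimal}(ii), the upper bound holds for every element of $\mathcal{R}(\theta)$ when $\theta<1$. Their uniform example shows why we select the smallest element at $\theta=1$.

\begin{example}[uniform noise]
If $F$ is uniform on $[0,1]$, then $B_r=1$ for all $r<n$, so $\hat r=1$. The lines $A_1,\ldots,A_{n-1}$ all meet at $\theta=1$, and $A_1$ is the highest before that point. Hence $\mathcal{R}(\theta)=\{1\}$ for $\theta<1$, whereas $\mathcal{R}(1)=\{1,\ldots,n-1\}$.
\end{example}

When prizes are chosen optimally, the marginal benefit of effort is the upper envelope $M^*(\theta)=\max_rA_r(\theta)$. It is convex, so effort never rises and then falls. The signs of the slopes give the following.

\begin{corollary}
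\label{cor_envelope}
Let prizes be optimal at each $\theta$.

(i) If $r^*(1)\le\frac n2$, then effort is decreasing in $\theta$.

(ii) If $\mathcal{R}(0)$ contains some $r\ge\frac n2$, then effort is increasing in $\theta$.

(iii) If $r^*(1)>\frac n2$, then effort is strictly increasing for $\theta$ close to one.
\end{corollary}

Parts (i) and (ii) give the corresponding parts of Corollary 2 in \cite{RW24} without restrictions on noise. Their part (iii) is phrased in terms of $\hat r$, for unimodal $f$. In that case $B_r$ is first increasing and then decreasing in $r$ \citep[Lemma A.2]{DR20}, so $\hat r=r^*(1)$ and our part (iii) applies. We quote this lemma only to compare the two statements; none of our proofs uses it.

\section{Conclusions}
\label{sec:conclusions}

We reduced prize design with loss averse agents to a comparison of $n-1$ straight lines. Their slopes determine how effort responds to loss aversion. Their values at $\theta=1$ show that the optimal number of winners can only rise, and also where it stops.

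The shape of the noise distribution determines where the lines cross, but not the direction in which they cross. For this reason both the comparative statics and the bound on the number of winners hold without unimodality.

\newpage
\newpage
\appendix

\section{Proofs}
\label{app_proofs}

\begin{proof}{\bf of Lemma \ref{lemma_average}}
The $k$-th entry of $\sum_r\alpha_r{\bf v}^r$ is $\sum_{r\ge k}(v_r-v_{r+1})=v_k$, and adding up the entries gives $\sum_r\alpha_r=1$. Expression (\ref{benefit}) is linear in ${\bf v}$, so it remains to check that $M({\bf v}^r,\theta)=A_r(\theta)$. Under ${\bf v}^r$ the agent wins $\frac1r$ with probability $P_r$ and nothing otherwise, so
\[
W=\frac{P_r-\theta P_r(1-P_r)}{r}=\frac{(1-\theta)P_r+\theta P_r^2}{r}.
\]
At $x=x^*$, $P_r$ has value $\frac rn$ and derivative $B_r$. The chain rule gives (\ref{A}).
\end{proof}

\bigskip

\begin{proof}{\bf of Proposition \ref{prop_effort}}
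The slope of $A_r$ is $B_r(\frac2n-\frac1r)$. It is negative for $r<\frac n2$, positive for $\frac n2<r<n$, and zero for $r\in\{\frac n2,n\}$. The first hypothesis says that $\alpha_r=0$ for $r>\frac n2$, and the second that $\alpha_r=0$ for $r<\frac n2$. Now apply (\ref{average}).
\end{proof}

\bigskip

\begin{proof}{\bf of Proposition \ref{prop_optimal}}

\noindent{\bf Part (i)}: The average (\ref{average}) is at most $\max_rA_r(\theta)$, with equality exactly when all the weight is on maximizers. Since $A_n(\theta)=0<A_1(\theta)$, the set of maximizers is $\mathcal{R}(\theta)$.

\noindent{\bf Part (ii)}: Take any $s<r$. Because $\theta<1$, we have
\[
\frac{1-\theta}{s}+\frac{2\theta}{n}>\frac{1-\theta}{r}+\frac{2\theta}{n}>0.
\]
Hence $A_r(\theta)\ge A_s(\theta)>0$ forces $B_r>B_s$, that is, $A_r(1)>A_s(1)$. The affine function $A_r-A_s$ is non-negative at $\theta$ and positive at $1$, so it is positive at $\theta'\in(\theta,1]$. Thus no $s<r$ belongs to $\mathcal{R}(\theta')$.
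\end{proof}

\bigskip

\begin{proof}{\bf of Proposition \ref{prop_location}}

\noindent{\bf Part (i)}: Proposition \ref{prop_optimal}(ii) gives $r^*(0)\le r^*(\theta)\le r^*(1)$. Since $A_r(1)=\frac2nB_r$, the rank $m=r^*(1)$ is the smallest maximizer of $B_r$. In particular, $B_m>B_{m-1}$, so $m\le\hat r$.

\noindent{\bf Part (ii)}: The case $\theta=0$ is due to \cite{DR20}, and we include the argument. Let $Z_1\ge\ldots\ge Z_n$ be the ordered shocks of all $n$ agents. The density of $Z_{r+1}$ is $n\binom{n-1}{r}F^{n-1-r}(1-F)^rf$, so (\ref{B}) reads
\[
A_r(0)=\frac{B_r}{r}=\frac1n\mathbb{E}[h(Z_{r+1})],\qquad r=1,\ldots,n-1.
\]
If $h$ is decreasing, the right-hand side is increasing in $r$, and $n-1\in\mathcal{R}(0)$. Proposition \ref{prop_optimal} then gives $\mathcal{R}(\theta)=\{n-1\}$, and hence a unique optimal schedule, for all $\theta>0$.
\end{proof}

\bigskip

\begin{proof}{\bf of Corollary \ref{cor_envelope}}
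By Proposition \ref{prop_optimal}(ii), $M^*$ is the maximum of the decreasing lines $A_r$, $r\le\frac n2$, in case (i), and of the increasing lines $A_r$, $r\ge\frac n2$, in case (ii). In case (iii), continuity implies that near $\theta=1$ it is the maximum of the lines $A_r$ with $r\in\mathcal{R}(1)$. All of these have $\frac n2<r<n$ and are strictly increasing.
\end{proof}

\end{document}
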